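\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\MRD}{\mathrm{MRD}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Higher order MRD codes from arbitrary MRD codes of polynomial length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a random puncturing to length $n$ of any $[N,k]$ maximum rank distance (MRD) code with $N\geq 24kn^3$ is, with high probability, a higher order MRD code of every order, and so is its dual. Hence an extension degree polynomial in $n$ suffices for every mother code and every base field, which answers a question left open in recent work on the ultimate GM-MRD conjecture. The proof combines a count of zero patterns with interpolation by skew polynomials.
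\end{abstract}

\section{Introduction}

Codes in the rank metric go back to Delsarte \cite{delsarte} and Gabidulin \cite{gabidulin}, and they are the standard tool for error control in network coding \cite{skk}. Those that meet the Singleton bound are called maximum rank distance (MRD) codes. They are optimal for unique decoding, but the MRD property says little about list decoding. Indeed, some Gabidulin codes have exponentially large lists just beyond half the minimum distance \cite{rw}.

In the Hamming metric, optimal list decoding is governed by \emph{higher order MDS codes} \cite{bgm1,roth}. Generic Reed--Solomon codes belong to this class \cite{bgm2}, as a consequence of the GM-MDS theorem \cite{lovett,yh1}. The parallel theory for the rank metric was developed by Guo, Xing, Yuan, and Zhang \cite{gxyz}. They introduced \emph{higher order MRD codes}, proved a GM-MRD theorem, and deduced that random Gabidulin codes of length $n$ over $\ff_{q^m}$ attain the generalized Singleton bound for list decoding, with $m$ polynomial in $n$.

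A random Gabidulin code is obtained by multiplying the generator matrix of a long Gabidulin code by a random matrix over $\ff_q$. This operation is the rank-metric form of random puncturing, and one may ask whether the choice of the mother code matters. The \emph{ultimate GM-MRD conjecture} (see \cite[Conjecture~1.1]{punct}), an analogue of a conjecture of Brakensiek, Dhar, and Gopi for MDS codes \cite{bdg}, predicts that it does not: a random puncturing of any sufficiently long MRD code should be higher order MRD with high probability. The conjecture was recently proved in \cite{punct} for codes of dimension $k\leq q$. How long the mother code has to be is important, because a nontrivial MRD code of length $N$ needs an extension degree $m\geq N$. It is asked in \cite[Section~6]{punct} whether puncturing an arbitrary MRD code can give the exact higher order MRD property, at a fixed rate, with extension degree polynomial in $n$. The case $q<k$ is also left open there.

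We answer the question on the extension degree in the affirmative, with no restriction on $q$. Specifically, we prove that if an $[N,k]$ code over $\ff_{q^m}$ has minimum rank distance
\begin{align*}
d\geq 2k(\ell n^2+\gamma)+20nk^2\lceil\log_q n\rceil,
\end{align*}
then its random puncturing to length $n$ and the dual of that puncturing are both MRD of order $\ell$, except with probability $q^{-\gamma}$. For an MRD mother code, length $N=24kn^3$ is therefore enough for all orders at once.

The failure of the higher order MRD property is described by polynomial equations of low degree in the generator matrix. We show that if such equations hold with noticeable probability, then they hold on a translate of a product of copies of one large $\ff_q$-subspace. A dimension count for skew polynomials extends them from this finite subspace to a curve, and the curve degenerates to a code spanned by Frobenius powers. For the latter codes we show directly that the equations cannot hold. The first step follows the use of bounded VC-dimension to find almost periods in \cite{afz}. The passage to monomials follows the treatment of polynomial codes in \cite{bdg}, and the last step adapts the inductions of \cite{yh1,yh2,gxyz}.

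Section~\ref{sec:pre} collects what we need about rank-metric codes and skew polynomials. The puncturing is analyzed in Section~\ref{sec:main}, and Section~\ref{sec:con} compares the result with earlier ones.

\section{Preliminaries}
\label{sec:pre}

Throughout, $q$ is a prime power, $\kk$ is an algebraic closure of $\ff_q$, and $\ff=\ff_{q^m}\subset\kk$. We write $[\ell]=\{1,\ldots,\ell\}$. The degree of a multivariate polynomial is its total degree.

\subsection{Rank-metric codes}

Let $\LL$ be any field containing $\ff_q$.

\begin{definition}
The rank weight $\rk(c)$ of $c\in\LL^n$ is the rank of the $\ff_q$-linear map $\ff_q^n\to\LL$ given by $v\mapsto c\cdot v=\sum_jc_jv_j$. An $[n,k]$ code over $\LL$ is a $k$-dimensional subspace $\cC\subset\LL^n$. Its distance is the least rank weight of a nonzero codeword, and $\cC$ is MRD if its distance is $n-k+1$.
\end{definition}

For a subspace $V\subset\ff_q^n$, put
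\begin{align*}
\cC(V)=\{c\in\cC\mid c\cdot v=0\text{ for all }v\in V\}.
\end{align*}
Thus $\cC$ is MRD exactly when $\cC(V)=0$ for all $V$ of dimension $k$, and then
\begin{align}
\dim\cC(V)=k-\dim V\quad\text{whenever }\dim V\leq k.\label{eq:mrd}
\end{align}
The dual $\cC^\perp$ of an MRD code is MRD. We count the zero code as MRD.

Let $V_1,\ldots,V_\ell\subset\ff_q^n$ have dimension at most $k$. For nonempty $B\subset[\ell]$ write $V_B=\bigcap_{i\in B}V_i$, and define
\begin{align*}
\mu_k(V_1,\ldots,V_\ell)=\min_{\mathcal P}\sum_{B\in\mathcal P}(k-\dim V_B),
\end{align*}
where $\mathcal P$ runs over the partitions of $[\ell]$. Since $\cC(V_i)\subset\cC(V_B)$ for $i\in B$, every MRD code satisfies $\dim\sum_i\cC(V_i)\leq\mu_k(V_1,\ldots,V_\ell)$.

\begin{definition}\label{def:ho}
An $[n,k]$ MRD code $\cC$ is MRD of order $\ell$, or $\MRD(\ell)$, if
\begin{align}
\dim\sum_{i=1}^\ell\cC(V_i)=\mu_k(V_1,\ldots,V_\ell)\label{eq:ho}
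\end{align}
for all subspaces $V_1,\ldots,V_\ell\subset\ff_q^n$ of dimension at most $k$.
\end{definition}

If $Y$ is a generator matrix of $\cC$, then \eqref{eq:ho} says that $\bigcap_i\Span_{\LL}(YV_i)$ has dimension $k-\mu_k(V_1,\ldots,V_\ell)$. By the generic intersection formula of \cite{gxyz}, this is the value for a matrix of independent indeterminates, so Definition~\ref{def:ho} agrees with the one given there. The next result of \cite{gxyz} explains the interest of the notion. We use it only for Corollary~\ref{coro:ld}.

\begin{theorem}\label{thm:gxyz}
Let $\cC$ be an $[n,k]$ code over $\ff$.
\begin{enumerate}
\item Suppose that $\cC$ is $\MRD(k)$. If $V_1,\ldots,V_k\subset\ff_q^n$ satisfy $\dim V_B\leq k-|B|$ for all nonempty $B\subset[k]$, then $\cC$ has a basis $c_1,\ldots,c_k$ with $c_i\in\cC(V_i)$.
\item Suppose that $\cC^\perp$ is $\MRD(L+1)$, where $L\geq1$. Then $\sum_{i=0}^L\rk(y-c_i)>L(n-k)$ for every $y\in\ff^n$ and all distinct $c_0,\ldots,c_L\in\cC$.
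\end{enumerate}
\end{theorem}

A code satisfying the conclusion of Item~1 is said to \emph{attain all generic kernel patterns}. The conclusion of Item~2 is the average-radius form of attaining the generalized Singleton bound with list size $L$.

Two general facts will help us handle \eqref{eq:ho}. The first is a standard semicontinuity statement.

\begin{lemma}\label{le:spec}
Let $S_1(\tau),\ldots,S_\ell(\tau)$ be matrices over $\LL[\tau]$ with the same number of columns, such that each $S_i(0)$ has full row rank. Then
\begin{align*}
\dim_{\LL(\tau)}\sum_i\ker S_i(\tau)\geq\dim_{\LL}\sum_i\ker S_i(0).
\end{align*}
\end{lemma}
\begin{proof}
Some maximal minor of $S_i(\tau)$ is nonzero at $\tau=0$. By Cramer's rule, every vector of $\ker S_i(0)$ is the value at $0$ of a vector of $\ker S_i(\tau)$ with no pole at $0$. Vectors whose values at $0$ are independent are themselves independent.
\end{proof}

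The second is due to R\'onyai, Babai, and Ganapathy \cite{rbg}. The \emph{zero pattern} of polynomials $P_1,\ldots,P_t$ at a point $y$ is the set $\{i\mid P_i(y)=0\}$.

\begin{lemma}\label{le:rbg}
Over any field, $t$ polynomials of degree at most $D$ in $k$ variables have at most $\binom{tD+k}{k}\leq(tD+1)^k$ zero patterns.
\end{lemma}

\subsection{Skew polynomials}

Let $\sigma(a)=a^q$, which is an automorphism of $\kk$.

\begin{definition}
The skew polynomial ring $R=\kk[x;\sigma]$ consists of the finite sums $f=\sum_if_ix^i$ with $f_i\in\kk$, multiplied according to the rule $xa=\sigma(a)x$. It acts on $\kk$ by
\begin{align*}
f(a)=\sum_if_ia^{q^i}.
\end{align*}
\end{definition}

This is the only kind of evaluation that we use. The map $a\mapsto f(a)$ is $\ff_q$-linear, and $(fg)(a)=f(g(a))$. If $f\neq0$, the map is onto $\kk$ and its kernel has dimension at most $\deg f$ \cite{ore}. Since $\sigma$ is bijective, the skew polynomials of degree less than $h$ form an $h$-dimensional space also under multiplication by $\kk$ on the right.

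We need the bound on the kernel in several variables. A nonzero row $p=(f_1,\ldots,f_k)\in R^k$ has degree $\nu=\max_j\deg f_j$ and defines the ordinary polynomial $p(y)=\sum_jf_j(y_j)$ in $y=(y_1,\ldots,y_k)$. The homogeneous part of highest degree of $p(y)$ equals $\lambda(y)^{q^\nu}$ for a unique linear form $\lambda$, which we call the \emph{leading form} of $p$.

\begin{lemma}\label{le:roots}
Let $p_1,\ldots,p_k\in R^k$ have degrees $\nu_1,\ldots,\nu_k$ and leading forms $y_1,\ldots,y_k$. Call a monomial standard if its degree in $y_i$ is less than $q^{\nu_i}$ for every $i$.
\begin{enumerate}
\item Every polynomial of degree at most $D$ is congruent to a linear combination of standard monomials modulo those $p_i(y)$ for which $q^{\nu_i}\leq D$.
\item The common zeros of $p_1,\ldots,p_k$ form an $\ff_q$-space of dimension at most $\sum_i\nu_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
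In a nonstandard monomial, replace a factor $y_i^{q^{\nu_i}}$ by $y_i^{q^{\nu_i}}-p_i(y)$. This produces only monomials of smaller degree. Hence the process ends, and it uses $p_i$ only if $q^{\nu_i}\leq D$. Every function on a finite subset of $\kk^k$ is a polynomial, so the $q^{\sum\nu_i}$ standard monomials span the functions on any finite set of common zeros. This gives Item~2.
\end{proof}

Conversely, every finite subspace is annihilated by such a system of rows. The proof is K\"otter's interpolation procedure, in the skew form of \cite{lmk}.

\begin{lemma}\label{le:interp}
Let $U\subset\kk^k$ be an $\ff_q$-subspace of dimension $s$. There are rows $p_1,\ldots,p_k\in R^k$ that vanish on $U$, have linearly independent leading forms, and have degrees summing to at most $s$.
\end{lemma}
\begin{proof}
For $s=0$ take the unit vectors. Suppose that we have such rows for $U'$ and that $U=U'\oplus\ff_qu$. If all of them vanish at $u$, keep them. Otherwise let $p_i$ have the least degree among those with $p_i(u)\neq0$. Replace $p_j$ by $p_j-p_j(u)p_i(u)^{-1}p_i$ for $j\neq i$, and then replace $p_i$ by $(x-p_i(u)^{q-1})p_i$. The new rows vanish on $U$. The first operation preserves the degrees and changes each leading form by a multiple of that of $p_i$. The second preserves the leading form and raises one degree by one.
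\end{proof}

\begin{definition}
An $\ff_q$-subspace $U\subset\kk^k$ is in general position if any $j\leq k$ vectors of $U$ that are independent over $\ff_q$ are independent over $\kk$.
\end{definition}

For $U\subset\kk^k$, we denote by $U^n$ the set of $k\times n$ matrices whose columns all lie in $U$.

\section{Construction}
\label{sec:main}

Fix integers $1\leq k<n$ and put $b=\lceil\log_qn\rceil$. The codes to be studied are the following.

\begin{construction}\label{con:1}
Let $G\in\ff^{k\times N}$ generate an $[N,k]$ code of distance $d$, called the mother code. Choose $A\in\ff_q^{N\times n}$ uniformly at random, and let $\cC_A\subset\ff^n$ be the row space of $GA$.
\end{construction}

If $\cC_A$ is an $[n,k]$ MRD code, then $A$ has rank $n$. The lower bounds on the probability of success below therefore remain valid when $A$ is uniform among the matrices of rank $n$.

The analysis rests on three propositions. The first concerns codes spanned by arbitrary Frobenius powers. For consecutive exponents it is the GM-MRD theorem of \cite{gxyz}.

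\begin{proposition}\label{prop:mono}
Let $z_1,\ldots,z_n$ be indeterminates and let $0\leq e_1<\cdots<e_k$ be integers. The code over $\kk(z_1,\ldots,z_n)$ generated by the $k\times n$ matrix $(z_j^{q^{e_i}})$ and its dual are $\MRD(\ell)$ for every $\ell$.
\end{proposition}

\begin{proof}
We prove a statement about flags of codes. Let $\LL=\kk(z_1,\ldots,z_n)$. Given a strictly monotone sequence $e_1,\ldots,e_n$ of nonnegative integers, let $M_r$ be the matrix $(z_j^{q^{e_i}})$ with $i\in[r]$ and $j\in[n]$. Define $0=\cC_0\subset\cC_1\subset\cdots\subset\cC_n=\LL^n$ by
\begin{align*}
\cC_r=\begin{cases}
\text{the row space of }M_r,&\text{if the sequence is increasing},\\
\ker M_{n-r},&\text{if the sequence is decreasing}.
\end{cases}
\end{align*}
If $v_1,\ldots,v_r\in\ff_q^n$ are independent, then the elements $w_j=z\cdot v_j$ are algebraically independent. The determinant of $(w_j^{q^{e_i}})_{i,j\in[r]}$ is then a signed sum of distinct monomials, so it is nonzero. Hence each $\cC_r$ is an $[n,r]$ MRD code.

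A \emph{system} in $\ff_q^n$ is a list of pairs $(V_i,r_i)$, $i\in[\ell]$, with $V_i\subset\ff_q^n$ and $\dim V_i\leq r_i\leq n$. For nonempty $B\subset[\ell]$ put $r_B=\max_{i\in B}r_i$ and $\rho(B)=r_B-\dim V_B$, and write $\rho_i=\rho(\{i\})$. The \emph{value} of a partition $\mathcal P$ of $[\ell]$ is $\sum_{B\in\mathcal P}\rho(B)$. Let $\mu$ be the least value, and call the partitions attaining it optimal. Finally, put $W_i=\cC_{r_i}(V_i)$ and $\phi=\dim\sum_iW_i$. We will show that every system satisfies
\begin{align}
\phi=\mu.\label{eq:flag}
\end{align}

This implies the proposition. For the code itself, extend $e_1,\ldots,e_k$ to an increasing sequence and take all $r_i=k$. For the dual, first substitute $z_j^{q^n}$ for $z_j$. This is a field embedding, so it changes no ranks, and it adds $n$ to every exponent. Then reverse the exponents, extend them to a decreasing sequence, and take all $r_i=n-k$.

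The induction for \eqref{eq:flag} uses the following operation. Suppose that all $r_i\leq n-1$, and let $H\subset\ff_q^n$ be a hyperplane. The \emph{restriction} of the system to $H$ consists of the pairs
\begin{align*}
V_i'=V_i\cap H,\qquad r_i'=r_i-(\dim V_i-\dim V_i').
\end{align*}
We identify $H$ with $\ff_q^{n-1}$ and use the flag $\cC'_r$ of the same kind, defined by $z_1,\ldots,z_{n-1}$ and $e_1,\ldots,e_{n-1}$. Here and below, primes refer to the modified system.

\begin{claim}\label{cl:restrict}
Every restriction satisfies $\phi\geq\phi'$.
\end{claim}

Assume the claim for the moment. By \eqref{eq:mrd} we have $\dim\cC_{r_B}(V_B)=\rho(B)$, and this space contains $W_i$ for $i\in B$. Thus $\phi\leq\mu$, with equality if $\ell=1$. We prove $\phi\geq\mu$ by induction on $n+\ell+\sum_ir_i$. Let $\ell\geq2$ and $r_1\geq\cdots\geq r_\ell$. In each case below we assume that none of the earlier cases applies.

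\emph{Case 1: some $\rho_i=0$.} Delete the $i$th pair. Then $\phi=\phi'=\mu'\geq\mu$.

\emph{Case 2: $r_1>r_2$.} Decrease $r_1$ by one. The new sum lies in $\cC_{r_1-1}$, whereas $W_1$ does not, by \eqref{eq:mrd}. The value of a partition drops by at most one. Hence $\phi\geq\phi'+1=\mu'+1\geq\mu$.

\emph{Case 3: $\sum_{i\in B}W_i=\cC_{r_B}(V_B)$ for some $B$ with $|B|\geq2$.} Replace the pairs indexed by $B$ with the single pair $(V_B,r_B)$. Each partition of the new system gives one of the old system with the same value. Hence $\phi=\phi'=\mu'\geq\mu$.

Case~3 applies with $B=\{1,2\}$ if $r_1=r_2=n$, since $\cC_n=\LL^n$. It also applies if an optimal partition has a block $B$ with $2\leq|B|<\ell$. Indeed, the least value for the subsystem indexed by $B$ is then $\rho(B)$, and so $\dim\sum_{i\in B}W_i=\rho(B)$ by induction. From now on, therefore, $r_1=r_2\leq n-1$, and an optimal partition either has one block or consists of singletons.

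\emph{Case 4: the partition into singletons is not optimal.} Then the partition with one block is the only optimal one. Decrease $r_1$ by one. The value of this partition is unchanged because $r_1=r_2$, and all other values drop by at most one. Hence $\phi\geq\phi'=\mu'=\mu$.

\emph{Case 5: the partition into singletons is optimal.} Now $\mu=\sum_i\rho_i\leq\rho([\ell])$, and
\begin{align*}
\rho(B)\geq1+\sum_{i\in B}\rho_i\quad\text{for }2\leq|B|<\ell.
\end{align*}
Restrict the system to a hyperplane containing $V_1$. We have $\rho_i'=\rho_i$ and $\rho'(B)\geq\rho(B)-1$ for all $B$. Moreover, $\rho'([\ell])\geq\rho([\ell])$ because $r_1'=r_1$. So $\rho'(B)\geq\sum_{i\in B}\rho_i$ for every $B$, and Claim~\ref{cl:restrict} gives $\phi\geq\phi'=\mu'\geq\mu$.

\emph{Proof of Claim~\ref{cl:restrict}}: An invertible $\ff_q$-linear substitution of $z_1,\ldots,z_n$ is an automorphism of $\LL$, and it multiplies each $M_r$ on the right by the corresponding element of $\GL_n(\ff_q)$. So $\phi$ does not change when one element of $\GL_n(\ff_q)$ is applied to all the $V_i$, and we may assume that $H=\{v\mid v_n=0\}$. We apply Lemma~\ref{le:spec} over $\kk(z_1,\ldots,z_{n-1})$. Consider one pair $(V,r)$ and its restriction $(V',r')$. Take a basis of $V'$, and if $V\neq V'$, complete it to a basis of $V$ with a vector $u$ such that $u_n=1$.

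Suppose that the exponents increase, and put $\tau=1/z_n$. Represent the words of $\cC_{n-1}$ and of $\cC'_{n-1}$ by their coefficients $(f_1,\ldots,f_{n-1})$ with respect to the generating rows. Then $\cC_r(V)$ is defined by the equations $f_i=0$ for $i>r$ and
\begin{align*}
\sum_{i\leq r}f_i\,(z\cdot v)^{q^{e_i}}=0
\end{align*}
for the basis vectors $v$. Only the equation for $u$, if it is present, involves $z_n$. After multiplication by $\tau^{q^{e_r}}$ it is polynomial in $\tau$, and at $\tau=0$ it reads $f_r=0$. Thus the equations at $\tau=0$ define $\cC'_{r'}(V')$.

Suppose that the exponents decrease, and put $\tau=z_n$ and $h=n-r\geq1$. Deleting the last coordinate cannot increase the dimension of $\sum_iW_i$. So it is enough to describe the image of $\cC_r(V)$ under this deletion, which we do by eliminating $c_n$. The equations $c\cdot v=0$ for the basis of $V'$ do not involve $c_n$. If $V\neq V'$, we eliminate $c_n$ using $c\cdot u=0$, and $M_hc=0$ becomes
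\begin{align*}
\sum_{j<n}(z_j-u_j\tau)^{q^{e_i}}c_j=0,\qquad i\leq h.
\end{align*}
If $V=V'$, we eliminate $c_n$ using the last row of $M_h$, and the other rows become
\begin{align*}
\sum_{j<n}\big(z_j^{q^{e_i}}-\tau^{q^{e_i}-q^{e_h}}z_j^{q^{e_h}}\big)c_j=0,\qquad i<h.
\end{align*}
In both situations the equations are polynomial in $\tau$, and at $\tau=0$ they define $\cC'_{r'}(V')$.

For either kind of flag we have obtained $n-1-(r-\dim V)$ equations in $n-1$ unknowns. At $\tau=0$ their solution space has dimension $r'-\dim V'=r-\dim V$, so they have full rank there. Lemma~\ref{le:spec} now yields the claim, and with it the proposition.
\end{proof}

The second proposition extends an identity of low degree from a finite subspace to a curve parametrized by skew polynomials. The subspace only needs to have dimension logarithmic in the degree. The argument begins like the proof of the Combinatorial Nullstellensatz \cite{alon}.

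\begin{proposition}\label{prop:curve}
Let $D\geq1$, and let $U\subset\kk^k$ be an $\ff_q$-subspace in general position of finite dimension $s\geq k+k\log_qD$. There are $\psi_1,\ldots,\psi_k\in R$, linearly independent under multiplication by $\kk$ on the left, with the following property. Every polynomial of degree at most $D$ on $\kk^{k\times n}$ that vanishes on $U^n$ also vanishes at the matrix $(\psi_i(a_j))$ for all $a\in\kk^n$.
\end{proposition}

\begin{proof}
Take rows $p_1,\ldots,p_k$ for $U$ from Lemma~\ref{le:interp}, with degrees $\nu_1\leq\cdots\leq\nu_k$. The statement is invariant under a linear change of coordinates in $\kk^k$, so we may assume that their leading forms are $y_1,\ldots,y_k$. Let $r$ be the number of indices with $q^{\nu_i}\leq D$, and put
\begin{align*}
\nu=\sum_{i\leq r}\nu_i\leq k\log_qD,\qquad
T=\{y\in\kk^k\mid p_1(y)=\cdots=p_r(y)=0\}.
\end{align*}
Note that $U\subset T$.

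Let $P$ have degree at most $D$ and vanish on $U^n$. We first show that $P$ vanishes on $T^n$. Apply Lemma~\ref{le:roots} in $kn$ variables, with one copy of $p_1,\ldots,p_k$ for each column. There are at most $q^{ns}=|U^n|$ standard monomials, and they span the functions on $U^n$. Hence they are linearly independent on $U^n$. Modulo the copies of $p_1,\ldots,p_r$, the polynomial $P$ is congruent to a combination of standard monomials. This combination vanishes on $U^n$, so it is zero, and $P$ vanishes on $T^n$.

It remains to find the curve inside $T$. Let $\pi\colon T\to\kk^{k-r}$ be the projection to the last $k-r$ coordinates. Item~2 of Lemma~\ref{le:roots}, applied in the variables $y_1,\ldots,y_r$, gives
\begin{align}
\dim_{\ff_q}\ker\pi\leq\nu.\label{eq:ker}
\end{align}
Put $h=\nu+1$ and fix $j>r$. Consider the columns $\chi\in R^k$ that are supported on $[r]\cup\{j\}$ and whose entries have degree less than $h$. They form a right $\kk$-space of dimension $(r+1)h$. The map $\chi\mapsto(p_1\chi,\ldots,p_r\chi)$ is right $\kk$-linear and takes values in a space of dimension $rh+\nu<(r+1)h$. So its kernel contains some $\chi_j\neq0$, and then $\chi_j(\kk)\subset T$. The set $\chi_j(\kk)$ is infinite, so by \eqref{eq:ker} the $j$th entry of $\chi_j$ is nonzero. This entry maps $\kk$ onto $\kk$.

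Consequently the $\ff_q$-space $T_0=\sum_{j>r}\chi_j(\kk)$ satisfies $\pi(T_0)=\kk^{k-r}$, that is, $T=T_0+\ker\pi$. By \eqref{eq:ker},
\begin{align*}
\dim_{\ff_q}(U\cap T_0)\geq s-\nu\geq k.
\end{align*}
Since $U$ is in general position, $T_0$ spans $\kk^k$ over $\kk$. Therefore the coefficient vectors of the columns $\chi_j$ together span $\kk^k$. Set
\begin{align*}
\psi=\sum_{j>r}\chi_j\,x^{jh}.
\end{align*}
Then $\psi(\kk)\subset T$. Different summands involve different powers of $x$, so the coefficient vectors of $\psi$ span $\kk^k$ as well. This means that the entries $\psi_1,\ldots,\psi_k$ are linearly independent.
\end{proof}

The third proposition supplies the subspace $U$, and it is the only place where the mother code enters. The almost periods in its proof are found by the sampling argument behind the packing bounds for set systems, as in \cite{dudley,afz}.

\begin{proposition}\label{prop:coset}
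Let $E\geq0$ be an integer, and suppose that $d\geq2kE+20nk^2b$ in Construction~\ref{con:1}. Let $Z\subset\kk^{k\times n}$ be the common zero set of polynomials of degree at most $n^2$. If $\Pr[GA\in Z]\geq q^{-E}$, then $Y_0+U^n\subset Z$ for some matrix $Y_0$ and some $\ff_q$-subspace $U\subset\kk^k$ in general position of dimension $3kb$.
\end{proposition}

\begin{proof}
Put $D=n^2$, $s=3kb$, and $\epsilon=q^{-E-2ns}$. Since $\kk$ is infinite, some linear combination $P$ of the polynomials defining $Z$ is nonzero at each of the finitely many points of $\ff^{k\times n}\setminus Z$. Let $I(A)$ be the indicator of the event $GA\in Z$, which is then the event $P(GA)=0$. For $v\in\ff_q^N$ define
\begin{align*}
\eta(v)=\Pr_{A,w}\big[I(A+vw^\top)\neq I(A)\big],
\end{align*}
where $w\in\ff_q^n$ is uniform and independent of $A$. Let $S=\{v\mid\eta(v)\leq\epsilon\}$ and $\beta=|S|/q^N$.

We begin by bounding $\beta$ from below. Take $t=4Dk^2/\epsilon^2$ independent samples $(A_i,w_i)$ and consider the $t$ polynomials $y\mapsto P(GA_i+yw_i^\top)$ in $k$ variables. Let $v,v'\in\ff_q^N$ be uniform and independent. For any fixed samples, Lemma~\ref{le:rbg} and the Cauchy--Schwarz inequality show that $Gv$ and $Gv'$ give the same zero pattern with probability at least $(tD+1)^{-k}\geq2(4tD)^{-k}$. For fixed $v,v'$, the same event has probability $(1-\eta(v-v'))^t$ over the samples. Hence
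\begin{align*}
2(4tD)^{-k}\leq\beta+\exp(-\epsilon t).
\end{align*}
Our choice of $t$ gives $\epsilon t=k\sqrt{4tD}\geq k\ln(4tD)$. Using $4Dk\leq q^{5b}$, we obtain
\begin{align}
\beta\geq(4tD)^{-k}=\Big(\frac{\epsilon}{4Dk}\Big)^{2k}\geq q^{-2k(E+2ns+5b)}\geq q^{sk-d}.\label{eq:beta}
\end{align}
The last step holds because $12nk^2b+10kb+3k^2b\leq20nk^2b$ for $n\geq2$.

Next we choose $v_1,\ldots,v_s\in S$, one at a time, so that $U_j=\Span_{\ff_q}\{Gv_1,\ldots,Gv_j\}$ has dimension $j$ and is in general position. Given $U_j$ with $j<s$, we look for $v\in S$ such that
\begin{align}
Gv\notin u_0+\Span_{\ff}\{u_1,\ldots,u_{k-1}\}\quad\text{for all }u_0,\ldots,u_{k-1}\in U_j.\label{eq:avoid}
\end{align}
For a fixed tuple, let $f\in\ff^k$ be a nonzero row annihilating $u_1,\ldots,u_{k-1}$. The codeword $fG$ has rank weight at least $d$, so $fGv=fu_0$ for at most a fraction $q^{-d}$ of all $v$. There are $q^{jk}<q^{sk}$ tuples, so by \eqref{eq:beta} some $v_{j+1}\in S$ satisfies \eqref{eq:avoid}. In particular $Gv_{j+1}\notin U_j$. A subspace of $U_{j+1}$ of dimension at most $k$ that is not contained in $U_j$ has a basis consisting of some $Gv_{j+1}-u_0$ and at most $k-1$ vectors of $U_j$. This basis is independent over $\ff$ by \eqref{eq:avoid}, and hence over $\kk$. So $U_{j+1}$ is in general position. Let $U=U_s$.

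Finally, for $v\in S$ and any fixed $w$, we have $\Pr_A[I(A+vw^\top)\neq I(A)]\leq q^n\epsilon$. Adding one term at a time, we get for fixed $w_1,\ldots,w_s\in\ff_q^n$ that
\begin{align*}
\Pr_A\Big[I\Big(A+\sum_{i=1}^sv_iw_i^\top\Big)\neq I(A)\Big]\leq sq^n\epsilon.
\end{align*}
The probability that this happens for at least one choice of $w_1,\ldots,w_s$ is at most $sq^{n+ns}\epsilon$. This is less than $q^{-E}$, since $s<q^s$ and $s+n\leq ns$. So there is a matrix $A_0$ such that $I(A_0+\sum_iv_iw_i^\top)=1$ for all $w_1,\ldots,w_s$. Equivalently, $GA_0+U^n\subset Z$.
\end{proof}

We can now put the three propositions together.

\begin{theorem}\label{thm:main}
Let $1\leq\ell\leq n$ and $\gamma\geq0$ be integers. Suppose that the mother code in Construction~\ref{con:1} has distance
\begin{align*}
d\geq2k(\ell n^2+\gamma)+20nk^2\lceil\log_qn\rceil.
\end{align*}
Then, with probability at least $1-q^{-\gamma}$, the code $\cC_A$ has dimension $k$ and both $\cC_A$ and $\cC_A^\perp$ are $\MRD(\ell)$.
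\end{theorem}

\begin{proof}
We describe the ways to fail by three kinds of subsets $Z\subset\kk^{k\times n}$.
\begin{enumerate}
\item For each $k$-dimensional $V\subset\ff_q^n$, with basis $v_1,\ldots,v_k$, take the set of $Y$ such that $\det(Yv_1,\ldots,Yv_k)=0$.
\item For each tuple $V_1,\ldots,V_\ell\subset\ff_q^n$ of subspaces of dimension at most $k$, take the set of $Y$ for which
\begin{align*}
\Big\{(f_1,\ldots,f_\ell)\in(\kk^k)^\ell\ \Big|\ \sum_if_i=0,\ f_iYV_i=0\text{ for all }i\Big\}
\end{align*}
has dimension greater than $\sum_i(k-\dim V_i)-\mu_k(V_1,\ldots,V_\ell)$.
\item For each tuple $V_1,\ldots,V_\ell\subset\ff_q^n$ of subspaces of dimension at most $n-k$, take the set of $Y$ for which
\begin{align*}
\Big\{(c_1,\ldots,c_\ell)\in(\kk^n)^\ell\ \Big|\ \sum_ic_i=0,\ Yc_i=0\text{ and }c_i\cdot V_i=0\text{ for all }i\Big\}
\end{align*}
has dimension greater than $\sum_i(n-k-\dim V_i)-\mu_{n-k}(V_1,\ldots,V_\ell)$.
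\end{enumerate}
A matrix outside all sets of the first kind generates an $[n,k]$ MRD code $\cC$. For such a matrix, the two displayed spaces are the kernels of the summation maps on $\bigoplus_i\cC(V_i)$ and $\bigoplus_i\cC^\perp(V_i)$. By \eqref{eq:mrd}, a matrix therefore avoids all the sets $Z$ exactly when it generates an $[n,k]$ code that is $\MRD(\ell)$ and has an $\MRD(\ell)$ dual. The same description is valid over any field containing $\ff_q$. The number of sets is at most
\begin{align*}
q^{nk}+q^{\ell nk}+q^{\ell n(n-k)}\leq3q^{\ell n(n-1)}<q^{\ell n^2}.
\end{align*}
It is thus enough to prove that $\Pr[GA\in Z]<q^{-E}$ for each $Z$, where $E=\ell n^2+\gamma$.

Each $Z$ is defined by minors of a matrix with at most $n^2$ columns whose entries have degree at most one in $Y$. So it is the zero set of polynomials of degree at most $n^2$. It is also invariant under left multiplication by $\GL_k(\kk)$. Moreover, let $0\leq e_1<\cdots<e_k$. By Proposition~\ref{prop:mono}, one of the polynomials defining $Z$ is nonzero at $(z_j^{q^{e_i}})$. As $\kk$ is infinite,
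\begin{align}
(a_j^{q^{e_i}})\notin Z\quad\text{for some }a\in\kk^n.\label{eq:out}
\end{align}

Suppose that $\Pr[GA\in Z]\geq q^{-E}$. Proposition~\ref{prop:coset} gives $Y_0+U^n\subset Z$, with $U$ in general position of dimension $3kb\geq k+k\log_qn^2$. Apply Proposition~\ref{prop:curve} to the polynomials $Y\mapsto P(Y_0+Y)$, where $P$ runs over the polynomials defining $Z$. We obtain independent $\psi_1,\ldots,\psi_k\in R$ such that
\begin{align*}
Y_0+(\psi_i(a_j))\in Z\quad\text{for all }a\in\kk^n.
\end{align*}
By Gaussian elimination and the invariance of $Z$, we may assume, after changing $Y_0$, that the $\psi_i$ are monic of distinct degrees $e_1<\cdots<e_k$. Now replace $a$ by $a/\tau$, where $\tau\in\kk^*$, and multiply the $i$th row by $\tau^{q^{e_i}}$. The resulting matrix, whose entries are
\begin{align*}
\tau^{q^{e_i}}\big((Y_0)_{ij}+\psi_i(a_j/\tau)\big),
\end{align*}
lies in $Z$ for every $\tau\neq0$. These entries are polynomials in $\tau$, so the matrix also lies in $Z$ at $\tau=0$, where it equals $(a_j^{q^{e_i}})$. Since $a$ was arbitrary, this contradicts \eqref{eq:out}.
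\end{proof}

For an MRD mother code, Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{coro:mrd}
Let the mother code be any $[N,k]$ MRD code over $\ff_{q^m}$ with $N\geq24kn^3$. With probability at least $1-q^{-N/(30k)}$, the code $\cC_A$ has dimension $k$ and both $\cC_A$ and $\cC_A^\perp$ are $\MRD(\ell)$ for all $\ell\geq1$.
\end{corollary}

\begin{proof}
Here $d=N-k+1$. Since $kb\leq n^2$, Theorem~\ref{thm:main} applies with $\ell=n$ and
\begin{align*}
\gamma=\Big\lfloor\frac{d}{2k}\Big\rfloor-11n^3\geq\frac{N}{24k}-\frac32\geq\frac{N}{30k}.
\end{align*}
We check that an $\MRD(n)$ code $\cC$ of length $n$ and dimension $r\in\{k,n-k\}$ is $\MRD(\ell)$ for every $\ell$. Let $\cC^*$ be an $[n,r]$ code from Proposition~\ref{prop:mono}. Given $V_1,\ldots,V_\ell$, choose $n$ of them, with repetitions allowed, for which the spaces $\cC^*(V_i)$ have the same sum as for the whole tuple. By \eqref{eq:ho} for $\cC^*$, the two tuples have the same value of $\mu_r$. Applying \eqref{eq:ho} for $\cC$ to the chosen tuple gives $\dim\sum_{i\leq\ell}\cC(V_i)\geq\mu_r(V_1,\ldots,V_\ell)$, and the opposite inequality holds for every MRD code.
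\end{proof}

Together with Theorem~\ref{thm:gxyz}, this gives the following consequence.

\begin{corollary}\label{coro:ld}
Under the hypotheses of Corollary~\ref{coro:mrd}, and with the same probability, $\cC_A$ attains all generic kernel patterns, and for every $L\geq1$ each rank-metric ball of radius $\frac{L}{L+1}(n-k)$ contains at most $L$ of its codewords.
\end{corollary}

\section{Concluding remarks}
\label{sec:con}

Corollary~\ref{coro:mrd} puts no condition on $m$ beyond the existence of the mother code, and MRD codes of length $N$ exist already for $m=N$. Thus extension degree $O(n^4)$ suffices at every rate and for all orders simultaneously. For a fixed order, Theorem~\ref{thm:main} lowers this to $O(n^3\log n)$. The failure probability tends to zero as $N$ grows, uniformly in the mother code, so the restriction $q\geq k$ of \cite{punct} is not needed for the ultimate GM-MRD conjecture either. Table~\ref{tab:comp} places these bounds next to the earlier ones.

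\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|}
\hline
Mother code & Sufficient extension degree & Reference\\
\hline\hline
Gabidulin & $O(n^2)$ & \cite{gxyz}\\
\hline
Any MRD code, $q\geq k$ & polynomial bound left open & \cite{punct}\\
\hline
Any MRD code, any $q$ & $O(n^3\log n)$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Extension degree for which random puncturing to length $n$ gives MRD codes of a fixed order at a fixed rate.}
\label{tab:comp}
\end{table}

Our bound is larger than the one known for Gabidulin codes. Most of the difference comes from the exponent $k$ in Lemma~\ref{le:rbg}, and we do not know whether extension degree $O(n^2)$ suffices for every MRD mother code. The puncturing also remains random rather than explicit.

Proposition~\ref{prop:coset} uses the fact that the possible columns of $GA$ form an additive group. The columns of an MDS code have no such structure, and the argument does not settle the ultimate GM-MDS conjecture of \cite{bdg}.

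\end{document}
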